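\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ao}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\ud}{\mathrm d}
\newcommand{\pl}{\preccurlyeq}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\mc}{\mathsf c}
\newcommand{\ms}{\mathsf s}
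\newcommand{\1}{\mathbf 1}
\newcommand{\Lx}{L_{\max}}
\newcommand{\Ln}{L_{\min}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Eigenvalue asymptotics for a Bose gas with a repulsive or attractive impurity in the Gross--Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ bosons and one impurity on the unit torus in the Gross--Pitaevskii regime. We expand every low-lying eigenvalue up to an error $N^{-1/2}(\log N)^C$, and show that the exponent $1/2$ is optimal. The term of order one contains an eigenvalue of the renormalized Bogoliubov--Fr\"ohlich Hamiltonian and a three-body scattering constant. The boson-impurity interaction may be attractive, up to the threshold beyond which the expansion fails.
\end{abstract}

\tableofcontents

\section{Introduction}

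An impurity in a Bose--Einstein condensate is dressed by the phonons of the gas and forms a quasi-particle, the Bose polaron. For the gas alone, Bogoliubov's theory of the phonons has been justified in the mean-field regime \cite{Sei,LNSS} and in the Gross--Pitaevskii regime \cite{BBCS,HST,Br,RT}, where the ground state energy is known beyond order one \cite{COSS}.

With an impurity, the effective model is the Bogoliubov--Fr\"ohlich Hamiltonian. It was derived in mean-field scalings in \cite{MS,LP,LPS}, renormalized by Lampart \cite{La}, and derived in the Gross--Pitaevskii regime by Lampart and Triay \cite{LT}. For repulsive potentials, \cite{LT} gives the ground state energy up to $\cO(1)$ and the excitation energies up to $\cO(N^{-1/80})$. Condensation of the gas is a hypothesis there; Reichmann and Triay \cite{RT} have since established it without radial symmetry. In this article we reduce both errors to $N^{-1/2}$, up to logarithms, and include attractive impurities.

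We work with the Hamiltonian of \cite{LT},
\begin{equation*}
H_N=-\Delta_x+\sum_{i=1}^N\big(-\Delta_{y_i}+W_N(x-y_i)\big)+\sum_{i<j}V_N(y_i-y_j),
\end{equation*}
on $L^2(\T^3)\otimes L^2_{\rm sym}(\T^{3N})$, where $\T^3=\R^3/\Z^3$, $V_N=N^2V(N\cdot)$ and $W_N=NW(\sqrt N\cdot)$. Eigenvalues are listed with multiplicity as $e_0\le e_1\le\dots$

\begin{cond}\label{cond}
The potentials $V,W\in L^2(\R^3)$ are real and compactly supported, $V\ge0$ is even, and $-\Delta+W\ge-\nu\Delta$ on $\R^3$ for some $\nu\in(0,1]$.
\end{cond}

Every $W\geq0$ is allowed. For $U\in\{V,W\}$ let $\varphi_U\in\dot H^1(\R^3)$ solve $(-2\Delta+U)(1+\varphi_U)=0$. The scattering length is given by $8\pi\ao_U=\int U(1+\varphi_U)$, and $\ao_W$ can have either sign.

Sums over momenta run over $\mathcal Z=2\pi\Z^3\setminus\{0\}$, and $\cF$ is the bosonic Fock space over $L^2(\mathcal Z)$. With $\omega^\infty_p=(p^4+16\pi\ao_Vp^2)^{1/2}$ and $w_p=8\pi\ao_W|p|(\omega^\infty_p)^{-1/2}$, the Bogoliubov--Fr\"ohlich Hamiltonian with cutoff $\Lambda$ is
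\[
H^\Lambda=-\Delta_x+\dG(\omega^\infty)+\sum_{|p|\le\Lambda}w_p\big(e^{ipx}a_p+\hc\big)
\]
on $L^2(\T^3)\otimes\cF$. Set
\begin{equation}\label{eq:ren}
H^\Lambda_{\rm ren}=H^\Lambda+32\pi^2\ao_W^2\sum_{|p|\le\Lambda}p^{-2}+c_*\ao_W^4\log\Lambda,\qquad c_*=32\pi\Big(\frac{2\pi}3-\sqrt3\Big).
\end{equation}
By \cite[Prop.~1.4 and Sect.~3]{LT}, these operators are uniformly bounded below and converge in norm resolvent sense to an operator $H_\BF$ with compact resolvent. The counterterms used there differ from ours by a convergent function of $\Lambda$, so \eqref{eq:ren} only fixes an additive constant.

Three more constants appear in the expansion. The first two are the Lee--Huang--Yang sum and the Madelung constant,
\[
e_{\rm LHY}=\frac12\sum_p\Big(\omega_p^\infty-p^2-8\pi\ao_V+\frac{(8\pi\ao_V)^2}{2p^2}\Big),\qquad
\xi=\lim_{y\to0}\Big(\sum_p\frac{e^{ipy}}{p^2}-\frac1{4\pi|y|}\Big).
\]
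The third describes the scattering of two bosons on the impurity. Let $F$ be the Fourier transform of $W(1+\varphi_W)$, and for $p,q\in\R^3$ put $h_0=p^2+q^2+(p+q)^2$ and
\[
S=\frac{p\cdot q}{4p^2q^2}F(p)F(q),\qquad S_t=\frac{p\cdot q}{4p^2q^2}(8\pi\ao_W)^2\1_{|p|,|q|\le t}.
\]
With $k_0(y_1,y_2)$ the inverse Fourier transform of $-2S/h_0$, we define
\begin{equation}\label{eq:D}
D_W=-2\int\frac{|S|^2-S_1^2}{h_0}\frac{\ud p\,\ud q}{(2\pi)^6}
+\frac12\inf_{k\in\dot H^1(\R^6)}\Big\{\la k,h_0k\ra+\int\big(W(y_1)+W(y_2)\big)|k_0+k|^2\Big\}.
\end{equation}
Both terms are finite (Appendix~\ref{app}). The constant $D_W$ plays the role of the three-body scattering hypervolume of \cite{WT}.

\begin{thm}\label{thm:main}
There is a universal $C$ such that, under Condition~\ref{cond}, for every $n\ge 0$ and as $N\to\infty$,
\begin{align*}
e_n(H_N)={}&4\pi\ao_V(N-1)+8\pi\ao_W\sqrt N-16\pi\Big(\frac{2\pi}3-\sqrt3\Big)\ao_W^4\log N\\
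&+e_{\rm LHY}-16\pi^2\xi\,(\ao_V^2+2\ao_W^2)+D_W+e_n(H_\BF)+\cO\big(N^{-1/2}(\log N)^C\big).
\end{align*}
In particular, $e_n(H_N)-e_0(H_N)=e_n(H_\BF)-e_0(H_\BF)+\cO(N^{-1/2}(\log N)^C)$. Moreover,
\begin{equation}\label{eq:rate}
e_n(H^\Lambda_{\rm ren})=e_n(H_\BF)+\cO\big(\Lambda^{-1}(\log\Lambda)^C\big).
\end{equation}
\end{thm}

Our second result shows that the exponent and the assumption on $W$ are essentially optimal.

\begin{thm}\label{thm:sharp}
\emph{a)} Assume Condition~\ref{cond} with $W\ne0$ and $\ao_W=0$. Then there is $c>0$ such that for large $N$
\[
e_1(H_N)-e_0(H_N)\le e_1(H_\BF)-e_0(H_\BF)-cN^{-1/2}.
\]
\emph{b)} If instead $-\Delta+W$ has negative spectrum, the other assumptions of Condition~\ref{cond} being kept, then $e_0(H_N)\le-cN^{3/2}$ for some $c>0$ and large $N$.
\end{thm}

Part a) applies to $W=2\Delta\varphi/(1+\varphi)$ for any small, real $0\ne\varphi\in C_c^\infty(\R^3)$.

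\begin{rem}
The coefficient of $\log N$ stated in \cite[Thm.~1.2]{LT} is twice the one above. The integral that produces this term, there and in Appendix~\ref{app}, is cut off at momentum $\sqrt N$. It therefore equals $-c_*\ao_W^4\log\sqrt N+\cO(1)$, and $c_*$ should multiply $\log\sqrt N$.
\end{rem}

\begin{rem}
We do not determine the best power of $\log N$ in the error. The perturbative result \cite{CLB} suggests that some logarithm is necessary when $\ao_W\neq0$. The examples in Theorem~\ref{thm:sharp} a) change sign. Hard cores are not covered, nor is the borderline case where $-\Delta+W\geq0$ has a zero-energy resonance.
\end{rem}

\begin{rem}\label{rem:bec}
We use one result on the Hamiltonian $H_{\rm B}$ of the bosons alone: $\inf\sigma(H_{\rm B})\ge4\pi\ao_VN-o(N)$, and normalized states with $\la H_{\rm B}\ra\le4\pi\ao_VN+o(N)$ have $o(N)$ particles outside the constant function in expectation. For radial $V$ this is due to \cite{LY,LS}, and in general it is contained in \cite[Thm.~2.2]{RT}. It also follows from the hypothesis \cite[Cond.~1.1]{LT}. From \cite{LT} we need only the existence of $H_\BF$.
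\end{rem}

\section{Preliminaries}

\subsection{Outline of the article}

We compare $H_N$ directly with $H^\Lambda$ for $\Lambda=\sqrt N$. The map $J$ between the two is built so that the defect $H_NJ-JH^\Lambda$, after subtracting constants, has size $N^{-1/4}$ in the dual of the energy norm and $N^{-1/2}$ between two trial states. Given a lower bound on $H_N$ with logarithmic precision, a Schur complement argument then yields the error $N^{-1/2}$ (Section~\ref{sec:proof}).

Section~\ref{sec:ren} treats the impurity. As in \cite{La,LT}, a Weyl transformation leaves one singular term, which creates pairs of phonons. We remove it by a Bogoliubov transformation built from the three-body scattering solution. The transformed eigenfunctions have almost $3/2$ derivatives, which is what the optimal exponent requires.

Section~\ref{sec:trafo} treats the interaction between the bosons. It uses the excitation map of \cite{LNSS}, the scattering equation on the torus of \cite{HST}, completion of squares in the spirit of \cite{FS,Br}, and cubic correlations, which go back to \cite{YY,BBCS}.

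\subsection{Notation}

We set $\eps=N^{-1/2}$ and $\ell=\log N$, and take $N$ large. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $N$, and $A\pl B$ if $A\lesssim\ell^CB$. We abbreviate $\frac12{+}=\frac12+\frac1\ell$ and $\frac32{-}=\frac32-\frac1\ell$; note that $N^{1/\ell}=e$. We identify $L^2(\mathcal Z)$ with the functions of mean zero on $\T^3$. Scales $L,L',\dots$ run over $1,2,4,\dots$, and $\1_L$ is the projection on $2\pi L\le|p|<4\pi L$.

In the variables $x-y_i$, the operator $H_N$ is the direct sum over $P\in2\pi\Z^3$ of the fibres \cite{LLP}
\[
H_N(P)=\Big(P-i\sum_j\nabla_j\Big)^2+\sum_j\big(-\Delta_j+W_N(y_j)\big)+\sum_{i<j}V_N(y_i-y_j).
\]
The fibres of $H^\Lambda$ are $\Pi^2+\dG(\omega^\infty)+\sum_{|p|\le\Lambda}w_p(a_p+a_p^*)$, where $\Pi=P+\dG(p)$.

On $\cF$ let $a_y=\sum_pe^{ipy}a_p$, $\cN=\dG(1)$, $K=\dG(p^2)$, and
\[
\|\psi\|_{s,j}=\|(K+1)^{s/2}(\cN+1)^j\psi\|.
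\]
All identities are meant as forms on vectors with $\|\psi\|_{1,j}<\infty$ for every $j$. A linear map $Z$ is $\cO_{s\to s'}(x)$, and a sesquilinear form $B$ is $\cO_{s,s'}(x)$, if there is $j_0$ such that for every $j\in\R$
\[
\|Z\psi\|_{s',j}\pl x\|\psi\|_{s,j+j_0},\qquad |B(\Theta,\psi)|\pl x\|\Theta\|_{s,-j}\|\psi\|_{s',j+j_0}.
\]
For a polynomial in $a,a^*$ it suffices to check one value of $j$. Powers of $\cN$ can thus be ignored and, at the end, placed on the right argument. In such estimates we write $\|\psi\|_s$ and suppress $j$. The same notation applies to maps into $\cF$-valued functions, in particular with the norm
\[
\|G\|_V^2=\tfrac12\iint V_N(y-z)\|G(y,z)\|^2\,\ud y\,\ud z .
\]
The H\"older and Sobolev inequalities give $\|W_N\|_r\lesssim\eps^{3/r-2}$ for $1\le r\le2$, and
\begin{equation}\label{eq:sob}
\begin{aligned}
\int|W_N|\|a_y\psi\|^2&\lesssim\|\psi\|_{1,0}^2,&\qquad \int|W_N|\|a_y\psi\|^2&\pl\eps\|\psi\|_{3/2-}^2,\\
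\|a_ya_z\psi\|_V&\pl\|\psi\|_1,&\|a_ya_z\psi\|_V&\pl\eps\|\psi\|_{3/2-}.
\end{aligned}
\end{equation}

Let $k$ be a symmetric kernel, $m=(1+kk^*)^{1/2}-1$, and $\|k\|_2+\|u\|_2\pl1$. There is a unitary with $\cU^*a\,\cU=(1+m)a+ka^*+u$. It is standard that $\|\cU^{\pm1}\psi\|_{0,j}\pl\|\psi\|_{0,j}$ for all $j\in\R$, with $\lesssim$ if $\|k\|_2+\|u\|_2\lesssim1$. Applying this to $|p|^sa_p\,\cU^{\pm1}\psi$ gives
\begin{equation}\label{eq:bog}
\cU^{\pm1}=\cO_{s\to s}\big(1+\||p|^sk\|_2+\||p|^su\|_2\big),\qquad 0\le s\le\tfrac32 .
\end{equation}
For $s=1$ and $j=0$ no power of $\cN$ is lost, since $\cN\le K$.

\subsection{The scattering problems on the torus}

Choose $\chi^2+\tilde\chi^2=1$ with $\chi=1$ on $\operatorname{supp}W_N$, $\chi=0$ for $|y|\ge\eps^{1/2}$, and $|\nabla\chi|+|\nabla\tilde\chi|\lesssim(\ell|y|)^{-1}$. The IMS formula, Hardy's inequality and Condition~\ref{cond} give on $\T^3$
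\begin{equation}\label{eq:sub}
-\Delta+W_N\ge\nu\chi(-\Delta)\chi+\tilde\chi(-\Delta)\tilde\chi-o(1)(1-\Delta)\ge-\nu\Delta-o(1)(1-\Delta).
\end{equation}
In particular $p^2+W_N\ge\nu p^2/2$ on $L^2(\mathcal Z)$.

\begin{lem}\label{lem:two}
Let $(U,d)=(V,N^{-1})$ or $(W,\eps)$. Let $\gamma$ be real and even with $|\gamma_p-1/(2p^2)|\lesssim p^{-4}$, and let $\check\gamma$ be its Fourier series. Then $\varphi=-\check\gamma*(U_N(1+\varphi))$ has a unique bounded solution. It satisfies $|\varphi(y)|\lesssim d/(d+|y|)$ and, in $L^2(\R^3)$,
\[
U\big(1+\varphi(d\,\cdot)\big)=(1-8\pi\ao_U\xi_\gamma d)\,U(1+\varphi_U)+\cO(d^2),\qquad \xi_\gamma=\frac\xi2+\sum_p\Big(\gamma_p-\frac1{2p^2}\Big).
\]
\end{lem}

\begin{proof}
Since $\gamma$ is even, $\check\gamma(y)=(8\pi|y|)^{-1}+\xi_\gamma+\cO(|y|)$. On a ball containing $\operatorname{supp}U$, the equation for $\rho=U(1+\varphi(d\,\cdot))$ therefore reads
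\[
\rho=U-U(-2\Delta)^{-1}\rho-d\,\xi_\gamma U\!\int\!\rho+\cO(d^2)\rho .
\]
By Condition~\ref{cond}, $-1$ is not an eigenvalue of the compact operator $U(-2\Delta)^{-1}$, and $(1+U(-2\Delta)^{-1})^{-1}U=U(1+\varphi_U)$. A Neumann series gives the expansion. The pointwise bound follows from $|\check\gamma(y)|\lesssim|y|^{-1}$.
\end{proof}

For $U=V$ take $\gamma_p=1/(2p^2)$, and set $f=1+\varphi$, $\Phi=N\varphi$ and $\tau=N\widehat{V_Nf}$. Then $\Phi_p=-\tau_p/(2p^2)$. Since $(-2\Delta+V_N)f=\tau_0/N\geq0$, we have $f\ge0$, and
\begin{equation}\label{eq:tau}
|\tau_p|\le\tau_0,\quad|\tau_p-\tau_0|\lesssim\frac{|p|}N,\quad\|\tau\|_2\lesssim N^{3/2},\quad\tau_0=8\pi\ao_V-\frac{32\pi^2\xi\ao_V^2}{N}+\cO(N^{-2}).
\end{equation}
Define $\omega_p\geq p^2$, $\mc_p\geq1$, $\ms_p$, $\sigma_p$ and, from now on, $\gamma_p$ by
\[
\omega_p^2=(p^2+\tau_0)^2-\tau_p^2,\quad \mc_p^2-\ms_p^2=1,\quad2\mc_p\ms_p=-\frac{\tau_p}{\omega_p},\quad\sigma_p=\mc_p+\ms_p,\quad\gamma_p=\frac{\sigma_p^2}{p^2+\omega_p}.
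\]
Then $\omega_p-p^2=\cO(1)$, while $\mc_p-1$, $\ms_p-\Phi_p$ and $\gamma_p-1/(2p^2)$ are $\cO(p^{-4})$. A superscript $\infty$ means that $\tau$ is replaced by the constant $8\pi\ao_V$. We have $w=8\pi\ao_W\sigma^\infty$, $|\omega_p-\omega_p^\infty|\lesssim N^{-1}$ and $|\sigma_p-\sigma_p^\infty|\lesssim p^{-2}\min(1,|p|/N)$.

For $U=W$ take this $\gamma$, and set $v=\sqrt N\varphi$ and $T=\big(W_N(\sqrt N+v)\big)^\wedge$, so that $v_p=-\gamma_pT_p$. Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:T}
\begin{gathered}
|v(y)|\lesssim(\eps+|y|)^{-1},\qquad\|T-F(\eps\,\cdot)\|_\infty+\eps^{3/2}\|T-F(\eps\,\cdot)\|_2\lesssim\eps,\\
\sqrt NT_0=8\pi\ao_W\sqrt N-(8\pi\ao_W)^2\xi_\gamma+\cO(\eps).
\end{gathered}
\end{equation}
Here $F$ is bounded and Lipschitz, $F(0)=8\pi\ao_W$, and $\|F(\eps\,\cdot)\|_{L^2(\mathcal Z)}\lesssim\eps^{-3/2}$.

Finally, on $L^2(\mathcal Z^2)$ let $h=h_0+W_1+W_2$, where $W_i=W_N(y_i)$. By \eqref{eq:sub}, $h\gtrsim p^2+q^2$. Put
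\begin{equation}\label{eq:g0}
g^\circ_p=-\frac{p\,F(\eps p)}{2p^2},\qquad S_N(p,q)=g^\circ_p\cdot g^\circ_q,\qquad k=-2h^{-1}S_N,\qquad\cE_N=-2\la S_N,h^{-1}S_N\ra .
\end{equation}
Replacing $F(\eps p)$ by $8\pi\ao_W\1_{|p|\le\Lambda}$ and $h$ by $h_0$ defines the corresponding objects with cutoff $\Lambda$. We denote their energy by $\cE^\Lambda$.

\begin{lem}\label{lem:three}
For $\Lambda=1/\eps$ and $1\le t\le2$,
\[
|\cE_N-\cE^\Lambda-D_W|\pl\eps,\qquad|\cE^{t\Lambda}-\cE^\Lambda+c_*\ao_W^4\log t|\pl\eps .
\]
\end{lem}

The proof is in Appendix~\ref{app}.

\section{Renormalization of the Bogoliubov--Fr\"ohlich Hamiltonian}\label{sec:ren}

For $g:\mathcal Z\to\mathbb C^3$ let
\[
M(g)=\Pi^2+2a^*(g)\cdot\Pi+2\Pi\cdot a(g)+{:}\big(a(g)+a^*(g)\big)^2{:}\,,
\]
where the colons denote normal ordering. If $u$ is real in position space, the shift $a\mapsto a+u$ acts as
\begin{equation}\label{eq:weyl}
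\Pi^2+\dG(\omega)\mapsto M(pu)+\dG(\omega)+\big(a^*((p^2+\omega)u)+\hc\big)+\la u,(p^2+\omega)u\ra .
\end{equation}
Taking $u=-w\1_{|p|\le\Lambda}/(p^2+\omega^\infty)$ and $g^\Lambda=pu$, we see that the fibres of $H^\Lambda$ are unitarily equivalent to
\begin{equation}\label{eq:cut}
M(g^\Lambda)+\dG(\omega^\infty)-(8\pi\ao_W)^2\sum_{|p|\le\Lambda}\gamma^\infty_p .
\end{equation}

We compare two operators. The first is $H_1=M(g_1)+\dG(\omega^\infty)$, with $g_1=g^{1/\eps}$ and $\cE_1=\cE^{1/\eps}$. The second is one of the following.
\begin{itemize}
\item The \emph{cutoff case}: $H_2=M(g_2)+\dG(\omega^\infty)$, with $g_2=g^{t/\eps}$, $\cE_2=\cE^{t/\eps}$ and $1\le t\le2$. Here $\eps$ is a free small parameter and $\ell=\log\eps^{-2}$.
\item The \emph{microscopic case}: $g_2=pv/\sigma$, $\cE_2=\cE_N$, and
\begin{equation}\label{eq:H2}
\begin{gathered}
H_2=M(g_2)+\dG(\omega)+\int W_N(y)(a_y+\eta_y)^*(a_y+\eta_y)\,\ud y,\\
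\eta_y=\sum_pe^{ipy}\big((\mc_p-1)a_p+\ms_pa^*_{-p}\big).
\end{gathered}
\end{equation}
\end{itemize}
In all cases $|g_p|\lesssim|p|^{-1}$ and $\|\1_Lg\|_2^2\lesssim\min(L,1/\eps)$, and the same holds for $g^\circ$. Uniformly in $y$, $\|\eta_y\psi\|\lesssim\|(\cN+1)^{1/2}\psi\|$.

\begin{prop}\label{prop:ren}
Let $|P|\le\ell^2$. There are unitaries $\cU_1,\cU_2$ with $\cU_i^{\pm1}=\cO_{1\to1}(1)$ and $\cU_i=\cO_{3/2-\to3/2-}(\eps^{-1/2})$ such that $\widehat H_i=\cU_i^*H_i\cU_i-\cE_i$ is $\cO_{1,1}(1)$ and the following hold.
\begin{enumerate}
\item[a)] $\widehat H_2-\widehat H_1$ is both $\cO_{1,3/2-}(\eps^{1/2})$ and $\cO_{3/2-,3/2-}(\eps)$.
\item[b)] If $E\pl1$ and $\phi\in\operatorname{ran}\1(\widehat H_1\le E)$, then $\|\phi\|_{3/2-,j}\pl\|\phi\|$ for every $j$.
\end{enumerate}
\end{prop}

The proof relies on three lemmas.

\subsection{Form bounds}

\begin{lem}\label{lem:form}
For $g=g_1,g_2$ we have $M(g)\lesssim\Pi^2+K+\ell$. For every $\delta>0$ there are $c,C>0$ with $M(g)\ge c\Pi^2-\delta K-C\ell$. Both bounds are uniform in $P$.
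\end{lem}

\begin{proof}
Split $g=g^<+g^>$ at a large fixed scale $L_0$, and let $\Pi'=\Pi+a(g^<)+a^*(g^<)$. Then $M(g)$ equals the same expression with $(\Pi',g^>)$ in place of $(\Pi,g)$, minus $\|g^<\|_2^2+a(p\cdot g^<)+a^*(p\cdot g^<)$. We have $\|a(g^>)\psi\|\lesssim L_0^{-1/2}\|K^{1/2}\psi\|$, which controls all terms with $g^>$ except $a^*(g^>)^2+\hc$

Decompose this term according to its larger scale $L\geq L_0$, and let $K_L=\dG(p^2\1_L)$. Using $\|a^*(g')\psi\|\le\|a(g')\psi\|+\|g'\|_2\|\psi\|$ for the other factor, we find
\begin{align*}
|\la\psi,a^*(g^>)^2\psi\ra|&\lesssim\sum_{L\ge L_0}\frac{\|\1_Lg\|_2}L\|K_L^{1/2}\psi\|\Big(L_0^{-1/2}\|K^{1/2}\psi\|+\min(L,1/\eps)^{1/2}\|\psi\|\Big)\\
&\lesssim L_0^{-1}\|K^{1/2}\psi\|^2+\sqrt\ell\,\|K^{1/2}\psi\|\|\psi\| .
\end{align*}
Hence $\frac12\Pi'^2-\delta K-C\ell\le M(g)\lesssim\Pi'^2+K+\ell$ for $L_0$ large. Since $(\Pi'-\Pi)^2\lesssim\cN+1$, the claim follows.
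\end{proof}

\subsection{Kernels and their profiles}

Each kernel below comes in two versions $X_1,X_2$, belonging to $H_1$ and $H_2$. We say that $X$, defined on $\mathcal Z^n$, has \emph{profile} $\pi(L_1,\dots,L_n)$ if its restrictions to all dyadic blocks satisfy
\[
\|X_1\|_2+\|X_2\|_2\pl\pi,\qquad\|X_1-X_2\|_2\pl\pi\,\min(1,\eps\Lx).
\]
Here $\Lx,\Ln$ are the largest and smallest of the scales, and $\Lx=1$ for scalars. By \eqref{eq:T}, $g$ and $g^\circ$ have profile $L^{1/2}$, and $g-g^\circ$ has profile $L^{-1/2}$. Let
\[
\pi_0(L,L')=\Ln^{1/2}\Lx^{-3/2},\qquad\pi_1(L,L')=\Ln^{-1/2}\Lx^{-3/2}\le\pi_0 .
\]
The Cauchy--Schwarz inequality on each block gives three rules.
\begin{enumerate}
\item[(R1)] Profiles multiply under tensor products.
\item[(R2)] If $X$ has profile $L^{1/2}\pi$, with $\pi$ independent of $L$, then applying a kernel of profile $\pi_0$ in this variable gives profile $L^{-1/2}\pi$.
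\item[(R3)] If $X,X'$ have profiles with $\pi\pi'\lesssim\Lx^{-1}$, then the scalar $\la X,X'\ra$ has profile $1$.
\end{enumerate}
For (R2) one uses $\sum_{L'}\pi_0(L,L')L'^{1/2}\lesssim L^{-1/2}$. For the differences in (R2) and (R3) one uses $\sum_L(\log 2L)^{n}L^{-1}\min(1,\eps L)\pl\eps$.

Let $k$ be given by \eqref{eq:g0} or its cutoff version, and put $\varrho=kk^*$, $m=(1+\varrho)^{1/2}-1$ and $\alpha=(1+m)k$. In profiles, $W_N$ stands for zero in the version with a cutoff.

\begin{lem}\label{lem:k}
The kernel $k$ has profile $\pi_0$, the kernels $\varrho$, $m$ and $\alpha-k$ have profile $\pi_1$, and $W_Nk$ and $W_Nm$ have profile $(LL')^{1/2}$. Moreover $|\cE_i|\lesssim\ell$ and
\[
\||p|k\|_2\pl1,\qquad\||p|^{3/2-}k\|_2\pl\eps^{-1/2},\qquad\||W_1|^{1/2}\1_L(q)k\|_2\pl(\eps L)^{1/2}.
\]
\end{lem}

\begin{proof}
Since $\|h_0^{-1/2}S_N\|_2^2\lesssim\ell$, we have $|\cE_i|\lesssim\ell$ and $\||p|k\|_2^2\lesssim\ell$. The kernel $k_0=-2h_0^{-1}S_N$ has profile $\pi_0$, and it equals $k$ in the presence of a cutoff.

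Consider the microscopic case. For a function $G(y)$ of mean zero with values in a Hilbert space, let $[G]$ be the infimum of $\|G'\|_\infty+\eps^{-1/2}\|\nabla G''\|_2$ over decompositions $G=G'+G''$ of mean zero. Then $\|W_NG\|_1\lesssim\eps[G]$ and $\|W_NG\|_{3/2}\lesssim[G]$. With the inequalities of Bernstein and Sobolev we get
\begin{equation}\label{eq:W}
\|\1_LW_NG\|_2\lesssim L^{1/2}\min(1,\eps L)[G],\qquad\|W_NG\|_{H^{-1}}+\||W_N|^{1/2}G\|_2\lesssim\eps^{1/2}[G].
\end{equation}
If $X$ has profile $\pi_0$, splitting at $|p|=1/\eps$ shows that $[\1_{L'}(q)X]\pl L'^{1/2}$, as a function of $y_1$. This applies to $k_0$.

The difference $k'=k-k_0$ solves $(h_0+W_1)k'=-W_1k_0-W_2k$. The operator $h_0+W_1\gtrsim p^2+q^2$ commutes with $q$. By \eqref{eq:W}, used in $y_2$ with $[k]\pl\eps^{-1/2}$ for the last term,
\[
\||p|\1_{L'}(q)k'\|_2\lesssim\|W_1\1_{L'}(q)k_0\|_{H^{-1}}+L'^{-1}\|\1_{L'}(q)W_2k\|_2\pl(\eps L')^{1/2}.
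\]
Hence $[\1_{L'}(q)k]\pl L'^{1/2}$. Now \eqref{eq:W} gives the last bound of the lemma and the profile of $W_Nk$. The profile of $k$ follows from $k'=-h_0^{-1}(W_1+W_2)k$. Using $[k]\pl\eps^{-1/2}$ instead, the blocks of $h_0k=-2S_N-(W_1+W_2)k$ are $\pl\eps^{-1/2}\Lx^{1/2}$, in all cases. This proves the bound on $|p|^{3/2-}k$.

Since $\pi_0(L,L')\le L^{1/2}L'^{-3/2}$, applying (R2) from either side shows that a product of two kernels of profile $\pi_0$ has profile $\pi_1$. This covers $\varrho$. Write $m=\varrho/2+\varrho\Psi(\varrho)\varrho$, where $\Psi$ is bounded and Lipschitz. We have $\|\1_L\varrho\|_2\pl L^{-3/2}$, with an extra factor $\min(1,\eps L)$ for the difference of the two versions, and $\|\Psi(\varrho_1)-\Psi(\varrho_2)\|\lesssim\|\varrho_1-\varrho_2\|_2\pl\eps$. So the second term has profile $(LL')^{-3/2}\le\pi_1$. The claims on $\alpha-k=mk$ and $W_Nm$ follow as before.
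\end{proof}

A \emph{monomial} is a normal-ordered operator $\sum X(p_1,\dots,p_n)a^*_{p_1}\cdots a_{p_n}$; its $n$ factors are its \emph{legs}. We distinguish three types of terms:
\begin{enumerate}
\item[I.] monomials of profile $\Lx^{1/2}$, including scalars of profile $1$;
\item[II.] monomials $\sum X(p,q)a_p^*a_q$ of profile $(LL')^{1/2}$;
\item[III.] operators ${:}\dG(p)\cdot Z{:}$ with $Z$ of type I.
\end{enumerate}

\begin{lem}\label{lem:types}
Let $R$ be of one of these types and $0\le\theta\le1$. Assume $s,s'\ge\frac12+\theta+\frac1\ell$ and $s+s'\ge\frac32+\theta+\frac1\ell$. Then $R_i=\cO_{s,s'}(1)$ and $R_2-R_1=\cO_{s,s'}(\eps^\theta)$.
\end{lem}

\begin{proof}
Bound each block of a monomial by its $L^2$-norm, and use $\min(1,\eps\Lx)\le(\eps\Lx)^\theta$. A leg at scale $L$ gains a factor $L^{-s}$ if it acts on the left argument, and $L^{-s'}$ if it acts on the right one. We use this for the largest leg in type I and for both legs in type II. A factor $\Lx^{-1/\ell}$ remains, so the sum over blocks is $\pl1$.

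In type III, $\dG(p)$ stands between the creation and the annihilation operators and is bounded by $(\cN K)^{1/2}$. Let the argument that does not carry the largest leg absorb as much of this derivative as it can. The conditions on $s,s'$ leave at least $\frac12+\theta+\frac1\ell$ derivatives for the largest leg.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ren}}

Let $\cU^*a\,\cU=\tilde a=(1+m)a+ka^*$. The bounds on $\cU$ follow from \eqref{eq:bog} and Lemma~\ref{lem:k}. We claim that
\begin{equation}\label{eq:normal}
\widehat H_i=\Pi^2+\dG(\omega_i)+\dG(W_N)+R_i+\cO_{0,0}(\eps),
\end{equation}
where $\omega_i$ is the dispersion relation in $H_i$ and $R$ is a finite sum of terms of types I--III. In the presence of a cutoff, $\dG(W_N)$ and the last term are absent.

Apart from the terms with $\eta$, we have $H_i=\dG(t)+{:}\mathcal P(a)^2{:}$, with $t=p^2+\omega_i+W_N$ and $\mathcal P(a)=P+\la a,pa\ra+\la g,a\ra+\la a,g\ra$. Put $D=p\tilde a+g$. Wick's theorem, with contractions $\alpha$ and $\varrho$, shows that the transform of this operator is the normal ordering of
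\begin{multline}\label{eq:wick}
\la\tilde a,t\tilde a\ra+\big(\mathcal P(\tilde a)+\operatorname{tr}p\varrho\big)^2+2\Re\sum\alpha(p,q)\bar D_p\cdot\bar D_q+2\sum\varrho(p,q)\bar D_p\cdot D_q\\
+\operatorname{tr}t\varrho+\sum p\cdot q\,\big(|\alpha(p,q)|^2+|\varrho(p,q)|^2\big).
\end{multline}
We go through the terms, and set aside the singular ones that create or annihilate a pair.

\emph{The first term.} The kernels $tk$ and $tm$ have profile $(LL')^{1/2}$. We keep $\dG(t)$ and set aside the pair term with kernel $tk$. The terms with $tm$ are of type II. Those with two factors $k$ or $m$ are of type I, by (R2).

\emph{The second term.} By (R2) and (R3),
\[
\mathcal P(\tilde a)+\operatorname{tr}p\varrho=\mathcal P(a)+\text{monomials of profile }1.
\]
In the square we keep ${:}(P+\dG(p))^2{:}$ and set aside $a^*(g)^2+\hc$ The term $a^*(g)\cdot a(g)$ is of type II. By (R1) and $|P|\pl1$, all other products are of type I or III.

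\emph{The terms with $D$.} We set aside the pair term with kernel $(p\cdot q)k$. The kernels $(p\cdot q)(\alpha-k)$ and $(p\cdot q)\varrho$ have profile $1$, and $p\cdot(\alpha\bar g)$ and $p\cdot(\varrho g)$ have profile $L^{1/2}$. Since $(p\cdot q)\alpha$ has profile $(LL')^{1/2}$, (R2) shows that all remaining terms with legs are of type I.

\emph{The pair terms.} Because $hk=-2S_N$, the kernels set aside add up, after symmetrization, to
\[
\tfrac12(\omega_p-p^2+\omega_q-q^2)\,k+(g_p\cdot g_q-g^\circ_p\cdot g^\circ_q).
\]
This has profile $(\Lx/\Ln)^{1/2}$, so it is of type I.

\emph{The scalars.} The two scalars in \eqref{eq:wick} and those from the terms with $D$ add up to $\frac12\la k,hk\ra+2\Re\la S_N,k\ra=\cE_i$ plus remainders. Each remainder is a pairing in which one factor is $\alpha-k$, $\varrho$, $(\omega-p^2)k$ or $g\otimes g-S_N$. In each of them the product of the profiles is at most $\Lx^{-1}$, so (R3) applies.

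\emph{The terms with $\eta$.} We have $\int W_N\eta_y^*\eta_y=\cO_{0,0}(\eps)$. The mixed terms are monomials with two legs and kernels $W_N\ms$ and $W_N(\mc-1)$. The Hilbert--Schmidt norm of $\1_LW_N\1_{L'}$ is $\lesssim L'^{3/2}\min(\eps L^{3/2},\eps^{-1/2})$, so these kernels have profile $(L/L')^{1/2}$. By (R2) and (R3) their transforms are of type I. This proves \eqref{eq:normal}.

Part a) follows from \eqref{eq:sob}, $|\omega-\omega^\infty|\lesssim\eps^2$, and Lemma~\ref{lem:types}, used with $s=s'=1$, $\theta=\frac12-\frac1\ell$ and with $s=s'=\frac32{-}$, $\theta=1-\frac2\ell$.

For b), let $G=\Pi^2+K+\ell$, which commutes with $\cN$. By Lemma~\ref{lem:form}, $cG-C\ell\le H_1\lesssim G$, and $H_1$ changes $\cN$ by at most two. For $\lambda=(\cN+n_0)^j$, the double commutator formula gives
\[
\Re\la\lambda^2\psi,H_1\psi\ra=\la\lambda\psi,H_1\lambda\psi\ra+\cO(j^2n_0^{-2})\|G^{1/2}\lambda\psi\|^2 .
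\]
To justify this, first replace $\cN$ by $\min(\cN,n)$. For a large fixed $n_0$ we obtain $\|G^{1/2}\lambda\psi\|^2\lesssim\ell\|\lambda\psi\|^2+\|\lambda\psi\|\|\lambda H_1\psi\|$. Take $\psi=\cU_1\phi$. Then $H_1\psi$ lies in the same spectral subspace and has norm $\pl\|\psi\|$. As $\cN+n_0\lesssim G$, induction on $j$ in steps of $\frac12$ gives $\|\psi\|_{1,j}\pl\|\psi\|$ for all $j$, and hence $\|\phi\|_{1,j}\pl\|\phi\|$. Finally,
\[
\big(\Pi^2+\dG(\omega^\infty)+1\big)\phi=(\widehat H_1+1-R_1)\phi,
\]
and $R_1=\cO_{1/2+,1}(1)$ by Lemma~\ref{lem:types}. Inverting the operator on the left gains two derivatives, which proves b). \qed

\section{Transformation of the Hamiltonian}\label{sec:trafo}

\subsection{The excitation Hamiltonian}

The excitation map \cite{LNSS} identifies $L^2_{\rm sym}(\T^{3N})$ with the subspace $\{\cN_b\le N\}$ of a Fock space with operators $b_p$, $p\in\mathcal Z$. We define $\cN_b,K_b,\Pi_b$ from these as before. Let $\beta_j=(N-j-\cN_b)_+^{1/2}$. Annihilating a particle at $y$ acts as $\beta_0+b_y$, so the form of $H_N(P)$ is
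\begin{equation}\label{eq:ex}
\la\Pi_b^2+K_b\ra+\int W_N\|(\beta_0+b_y)\psi\|^2+\big\|\big(\beta_0\beta_1+\beta_1(b_y+b_z)+b_yb_z\big)\psi\big\|_V^2 .
\end{equation}
Introduce new operators $a_p$ by
\[
b_p=\mc_pa_p+\ms_pa^*_{-p}+v_p,\qquad\text{that is,}\qquad b_y=a_y+\eta_y+v(y).
\]
This is a Bogoliubov transformation followed by the shift by $u=v/\sigma$. From now on $\cN,K,\Pi$ and the norms refer to the $a_p$. All powers of $\cN_b+1$ and $\cN+1$ define equivalent norms. By \eqref{eq:bog}, the norms $\|\cdot\|_1$ built from $a$ and from $b$ agree up to a factor $\sqrt N$. Define
\begin{gather*}
\Xi=\beta_0\beta_1-N+\beta_1(b_y+b_z)+b_yb_z-\Phi(y-z),\\
E_N=\frac{\tau_0}2(N-1)+\frac12\sum_p\Big(\omega_p-p^2-\tau_0+\frac{\tau_p^2}{2p^2}\Big)+\sqrt NT_0 .
\end{gather*}
In this section $H_2$ is the operator \eqref{eq:H2}.

\begin{prop}\label{prop:ex}
On $\{\cN_b\le N\}$, the form of $H_N(P)-E_N$ agrees with the form on $\cF$
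\[
\cH(\Theta,\psi)=\la\Theta,H_2\psi\ra+\la\Xi\Theta,\Xi\psi\ra_V-2\tau_0\la\Theta,\cN_b\psi\ra+\mathcal R(\Theta,\psi).
\]
Here $\mathcal R=\cO_{1,1}(\eps)$, and $\pm\mathcal R\lesssim(\delta+\eps^{1/2})(K+1)$ on $\{\cN_b\le2\delta N\}$. Moreover, with
\[
X=\sqrt N(b_y+b_z),\qquad Y=a_ya_z,\qquad Z_1=v(y)v(z),
\]
we have $\Xi=X+Y+Z_1+Z_0$, where $\|Z_1\|_V\lesssim\eps^{1/2}$, $Z_0=\cO_{1\to0}(\eps)$ and
\begin{equation}\label{eq:Z}
\|Z_0\psi\|_V\lesssim\eps\|(\cN+1)\psi\|+\eps\sqrt\ell\,\|K^{1/2}\psi\| .
\end{equation}
\end{prop}

\begin{proof}
The last term of \eqref{eq:ex} is $\|(Nf+\Xi)\psi\|_V^2$. In the cross term the part linear in $b$ integrates to zero, and $N^2\int V_Nf^2=N\tau_0+\sum\tau_p\Phi_p$. Adding $K_b$, we obtain
\[
\frac{\tau_0}2(N-1)+\sum_p\Big((p^2+\tau_0)b_p^*b_p+\frac{\tau_p}2(b_pb_{-p}+\hc)+\frac{\tau_p^2}{4p^2}\Big)+\|\Xi\,\cdot\|_V^2-2\tau_0\cN_b+\mathcal R',
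\]
with $\mathcal R'=\tau_0(\beta_0\beta_1-N+\cN_b+\frac12)$ and $|\mathcal R'|\lesssim(\cN_b+1)^2/N$. The coefficients $\mc,\ms$ diagonalize the sum, which gives $\dG(\omega)$ and the second term of $E_N$. They leave $\Pi_b$ unchanged.

In the term with $W_N$ replace $\beta_0$ by $\sqrt N$. The terms linear in $a$ then cancel those in \eqref{eq:weyl}, because $(p^2+\omega)u+\sigma T=0$. The scalars add up to $\sqrt NT_0$, and what remains is $H_2$.

The error of the replacement is $\int W_N\big(2\Re\la\beta\psi,(\sqrt N+b_y)\psi\ra+\|\beta\psi\|^2\big)$, where $\beta=\beta_0-\sqrt N$ satisfies $|\beta|\le\min(\eps\cN_b,\cN_b^{1/2})$. Both bounds on $\mathcal R$ follow from $\|W_N\|_1\lesssim\eps$, $|v|\lesssim\sqrt N$ and \eqref{eq:sob}.

For the last statement, move $a_y$ to the right of $\eta_z$ in $b_yb_z$. The commutator differs from $\Phi(y-z)$ by a bounded function, as $\ms_p-\Phi_p=\cO(p^{-4})$. Thus $Z_0$ consists of this function, $\beta_0\beta_1-N$, $(\beta_1-\sqrt N)(b_y+b_z)$, and terms $\eta\eta$, $v\eta$, $\eta a$ and $va$. We use $\|V_N\|_1\lesssim\eps^2$, $|\beta_0\beta_1-N|\le\cN_b+1$ and $|\beta_1-\sqrt N|\le(\cN_b+1)^{1/2}$. For the term $va$ we use $\|v(y)a_z\psi\|_V\lesssim\eps\|v\|_3\|K^{1/2}\psi\|$ and $\|v\|_3^3\lesssim\ell$. Finally $\|Z_1\|_V^2\lesssim\eps^2\|v\|_4^4\lesssim\eps$.
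\end{proof}

For later use we record, with $f=f(y-z)$,
\begin{equation}\label{eq:XY}
\begin{aligned}
\la X\Theta,fX\psi\ra_V&=\sum_q(\tau_0+\tau_q)\la b_q\Theta,b_q\psi\ra,\\
\la Y\Theta,fX\psi\ra_V&=\eps\sum_{q,r}\tau_r\la a_{q-r}a_r\Theta,b_q\psi\ra .
\end{aligned}
\end{equation}

\subsection{A lower bound with logarithmic precision}

\begin{prop}\label{prop:coer}
There are $c,C>0$ such that for all $P$, on $\{\cN_b\le N\}$,
\[
H_N(P)-E_N\ge c(\Pi^2+K)-C\ell .
\]
\end{prop}

\begin{proof}
We use Lemmas~\ref{lem:many} and~\ref{lem:few} below, with $\delta$ taken from the second. The form $Q=\Pi_b^2+K_b+\|b_yb_z\,\cdot\|_V^2+N$ commutes with $\cN_b$. By \eqref{eq:sub} and \eqref{eq:ex}, $Q\lesssim H_N(P)+CN\lesssim Q$. Also $\Pi^2+K\lesssim Q$, since $\Pi_b-\Pi=a(g_2)+a^*(g_2)$ and $\|p\ms\|_2^2+\|pu\|_2^2\lesssim N$.

Let $\chi_1^2+\chi_2^2=1$ be smooth non-negative functions of $\cN_b/(\delta N)$, supported in $[0,2]$ and $[1,\infty)$ respectively. The IMS formula gives
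\[
H_N(P)-E_N+CN^{-2}Q\ge\sum_{j=1,2}\chi_j(H_N(P)-E_N)\chi_j\ge c\chi_1(\Pi^2+K)\chi_1-C\ell+c\chi_2Q\chi_2 .
\]
Write $\Theta=\chi_1\Theta+(1-\chi_1)\Theta$ and use $0\le1-\chi_1\le\chi_2$ to conclude.
\end{proof}

\begin{lem}\label{lem:many}
For every $\delta>0$ there is $c>0$ such that $H_N(P)-E_N\ge cN$ on $\{\cN_b\ge\delta N\}$, for large $N$ and all $P$.
\end{lem}

\begin{proof}
Since $E_N=4\pi\ao_VN+o(N)$, it suffices to show that normalized states with energy at most $4\pi\ao_VN+o(N)$ have $\la\cN_b\ra=o(N)$. For these, \eqref{eq:sub} gives $\la K_b\ra\lesssim N$. Writing $\chi_j=\chi(y_j)$, it also gives, in expectation,
\[
H_N(P)\ge\nu\sum_j\chi_j(-\Delta_j)\chi_j+\Big[\sum_j\tilde\chi_j(-\Delta_j)\tilde\chi_j+\sum_{i<j}\tilde\chi_i^2\tilde\chi_j^2V_N(y_i-y_j)\Big]-o(N).
\]
The bracket equals $\sum_I\chi_I\tilde\chi_{I^c}H_{\rm B}^{I^c}\chi_I\tilde\chi_{I^c}$. Here $I$ runs over the subsets of $\{1,\dots,N\}$, $\chi_I=\prod_{j\in I}\chi_j$, and $H_{\rm B}^{I^c}$ is the boson Hamiltonian of the particles outside $I$.

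Bosonic and unrestricted ground state energies coincide, and adding a particle in the constant state costs at most $\int V$. Hence the bracket is at least $\inf\sigma(H_{\rm B})-(\int V)\sum_j\chi_j^2$. Now $\chi^2\lesssim\eps\chi(-\Delta)\chi$ and $|W_N|\lesssim\chi(-\Delta)\chi$. With Remark~\ref{rem:bec} we get $\la\sum_j|W_N(y_j)|\ra=o(N)$. Therefore $\la H_{\rm B}\ra\le4\pi\ao_VN+o(N)$, and Remark~\ref{rem:bec} yields $\la\cN_b\ra=o(N)$.
\end{proof}

\begin{lem}\label{lem:few}
There are $\delta,c,C>0$ such that $\cH\ge c(\Pi^2+K)-C\ell$ on $\{\cN_b\le2\delta N\}$, for large $N$ and all $P$.
\end{lem}

\begin{proof}
On this subspace $\eps^2\|(\cN+1)\psi\|^2\lesssim\delta\la K+1\ra$. So by \eqref{eq:Z},
\[
\|(Z_0+Z_1)\psi\|_V^2\lesssim(\delta+o(1))\la K+1\ra .
\]
Fix $\kappa\geq1$. Let $X_\kappa$ and $\cN_\kappa$ be the parts of $X$ and $\cN_b$ with momenta $|q|\le\kappa$. With $G=fX_\kappa\psi$ we use $\|\Xi\psi\|_V^2\ge2\Re\la\Xi\psi,G\ra_V-\|G\|_V^2$. Put $\mu=N^{-1}\sum\tau_r^2/(2r^2)\lesssim1$, so that $N\int V_Nf^2=\tau_0-\mu$. By \eqref{eq:XY},
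\[
2\Re\la X\psi,G\ra_V-\|G\|_V^2=(2\tau_0+2\mu+o(1))\la\cN_\kappa\ra .
\]
For any $\lambda_r>0$,
\[
2\Re\la Y\psi,G\ra_V\ge-\sum_r\lambda_rr^2\|a_r\psi\|^2-\eps^2\sum_r\frac{\tau_r^2}{\lambda_rr^2}\Big\|\sum_{|q|\le\kappa}a^*_{q-r}b_q\psi\Big\|^2 .
\]
The last norm squared is at most $\la\cN_\kappa\ra+\sum_{|q|,|q'|\le\kappa}\|a_{q-r}b_{q'}\psi\|^2$. The double sum contributes $\lesssim_\kappa\eps^2\|(\cN+1)\psi\|^2/\min\lambda_r$.

Split $K=K_<+K_>$ at $|r|=N^{3/4}$. For $0<\lambda<\frac12$, take $\lambda_r=\lambda$ below this threshold and $\lambda_r=1-\lambda$ above it. Then $\eps^2\sum\tau_r^2/(\lambda_rr^2)=2\mu/(1-\lambda)+o(1)$. Since $\cN_\kappa\lesssim K_<+1$ and $\cN_b-\cN_\kappa\lesssim\kappa^{-2}K+1$, we obtain
\[
\|\Xi\,\cdot\|_V^2-2\tau_0\cN_b\ge-(1-\lambda)K_>-C\lambda K_<-\big(C\kappa^{-2}+C_{\kappa,\lambda}\sqrt\delta+o(1)\big)K-C_{\kappa,\lambda},
\]
with $C$ independent of $\kappa,\lambda,\delta$.

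If $\phi$ has momenta above $N^{3/4}$, then $\int|W_N||\phi|^2\lesssim\eps^{-1/2}\|\phi\|_{H^{3/4}}^2=o(1)\|\nabla\phi\|_2^2$. By \eqref{eq:sub} and \eqref{eq:sob}, the term with $W_N$ in $H_2$ is thus at least $-(1-\nu/2)K_<-o(1)(K+1)$. Moreover $\dG(\omega)\ge K$. Choose $\lambda$ with $C\lambda\le\nu/4$, then $\kappa$ large, then $\delta$ small. A fixed fraction of $K$ survives, and Lemma~\ref{lem:form} completes the proof.
\end{proof}

\subsection{Cubic correlations}

We define
\[
A=\sum_{|q|\le N}\cA_qb_q,\qquad\cA_q=\eps\sum_{|r|\ge2|q|}\Phi_r\,a^*_{q-r}a^*_r,\qquad Y'=Y+Z_1 .
\]
The restriction $|r|\ge2|q|$ is what keeps the effect of $A$ on the impurity terms of order $\eps$.

\begin{prop}\label{prop:cubic}
Let $|P|\le\ell^2$. Then $A$ is $\cO_{1\to0}(\eps)$ and $\cO_{1\to1}(1)$, and
\begin{align*}
\cH(\Theta,(1+A)\psi)&=\la\Theta,H_2\psi\ra+\la\Xi\Theta,Y'\psi\ra_V+\cO_{1,1}(\eps),\\
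\cH((1+A)\psi',(1+A)\psi)&=\la\psi',H_2\psi\ra+\la Y'\psi',Y'\psi\ra_V+\cO_{1,1}(\eps).
\end{align*}
\end{prop}

\begin{proof}
By \eqref{eq:XY} and \eqref{eq:tau}, $\la X\Theta,fX\psi\ra_V=2\tau_0\la\Theta,\cN_b\psi\ra+\cO_{1,1}(\eps)$. Next,
\[
\la Z_1\Theta,fX\psi\ra_V=\eps\int G(y)\la\Theta,b_y\psi\ra,\qquad G=v\,(NV_Nf*v).
\]
This is $\cO_{1,1}(\eps)$, because $\|G\|_{6/5}\lesssim1$ and $\int|Gv|\lesssim\|v\|_3^3\lesssim\ell$. With $Z_0=\cO_{1\to0}(\eps)$ it follows that
\[
\la\Xi\Theta,fX\psi\ra_V=2\tau_0\la\Theta,\cN_b\psi\ra+\la Y\Theta,fX\psi\ra_V+\cO_{1,1}(\eps).
\]
Inserting this and Lemma~\ref{lem:A} below into Proposition~\ref{prop:ex} gives the first identity. For the second, take $\Theta=(1+A)\psi'$ and use Lemma~\ref{lem:A} again. The term $\la fX\psi',Y\psi\ra_V$ cancels against $\la A\psi',H_2\psi\ra$.
\end{proof}

\begin{lem}\label{lem:A}
The map $A$ is $\cO_{1\to1/2+}(\eps)$ and $\cO_{1\to1}(1)$. Moreover
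\[
\Xi(1+A)=fX+Y'+\cO_{1\to0}(\eps),\qquad\la\Theta,H_2A\psi\ra=-\la Y\Theta,fX\psi\ra_V+\cO_{1,1}(\eps).
\]
\end{lem}

\begin{proof}
Write $\psi_q=b_q\psi$. Since $|\ms_q|+|v_q|\lesssim q^{-2}$, for $0\le s\le1$ we have
\begin{equation}\label{eq:b}
\sum_{|q|\le N}|q|^{1-2s}\|\psi_q\|_s^2\pl\|\psi\|_1^2,\qquad\sum_q\min(1,|q|/N)^2\|\psi_q\|_0^2\pl\eps^2\|\psi\|_1^2 .
\end{equation}
Pairs with different total momenta are orthogonal. So for any kernel $z$, any vectors $\psi_q$ and any $s\in\R$, up to powers of $\cN$,
\begin{equation}\label{eq:pair}
\Big\|\sum_{q,r}z_q(r)a^*_{q-r}a^*_r\psi_q\Big\|_s^2\lesssim\sum_{q,r}|z_q(r)|^2\big\|(K+r^2+(q-r)^2)^{s/2}\psi_q\big\|^2 .
\end{equation}
By \eqref{eq:tau}, $\sum_{|r|\ge2|q|}\Phi_r^2\lesssim|q|^{-1}$, $\||r|^{1/2+}\Phi\|_2\pl1$ and $\|r\Phi\|_2^2\lesssim N$. This proves the bounds on $A$. We also have $a_y\cA_q=\cA_qa_y+a^*(\zeta_{q,y})$, with $\|\zeta_{q,y}\|_2\lesssim\eps|q|^{-1/2}$. Below, sums over $q$ are restricted to $|q|\le N$ unless stated otherwise.

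\emph{The operator $\Xi A$.} The maps $XA$, $Z_0A$ and $Z_1A$ are $\cO_{1\to0}(\eps)$. Commuting gives
\[
YA\psi=\sqrt N\sum_q\varphi^q(y-z)(e^{iqy}+e^{iqz})\psi_q+\sum_q\big(a^*(\zeta_{q,y})a_z+a^*(\zeta_{q,z})a_y\big)\psi_q+\sum_q\cA_qY\psi_q,
\]
where $\varphi^q$ is $f-1$ with the modes $|r|<2|q|$ removed. Since $\|f-1-\varphi^q\|_\infty\lesssim|q|/N$, the first term equals $(f-1)X\psi$ up to $\eps\|\psi\|_1$, by the second bound in \eqref{eq:b}. The second term has $V$-norm $\lesssim\eps^2\sum_q|q|^{-1/2}\|\psi_q\|_0\pl\eps^2\sqrt N\|\psi\|_1$. The third is $\pl\eps(\sum_q|q|^{-1}\|\psi_q\|_1^2)^{1/2}$, by \eqref{eq:pair} and \eqref{eq:sob}. This proves the first identity.

\emph{The operator $\dG(\omega)A$.} The part $\sum_q\cA_q\dG(\omega)b_q$ is $\cO_{1\to-1}(\eps)$, by \eqref{eq:pair} and \eqref{eq:b}. The rest has kernel $\eps(\omega_r+\omega_{q-r})\Phi_r=-\eps\tau_r+\cO(\eps|q|/|r|)$. Adding $\la Y\Theta,fX\psi\ra_V$ from \eqref{eq:XY} leaves a kernel $z$ with $|z_q(r)|\lesssim\eps\min(1,|q|/|r|)$ for $|q|\le N$, and $z_q(r)=\eps\tau_r$ for $|q|>N$. In both cases
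\[
\sum_r\frac{|z_q(r)|^2}{r^2+(q-r)^2}\lesssim\eps^2\min(|q|,N).
\]
By \eqref{eq:pair} with $s=-1$ and \eqref{eq:b}, the remainder is $\cO_{1,1}(\eps)$.

\emph{The operator $M(g)A$.} The maps $\Pi$ and $a(g)^2$ are $\cO_{1\to0}(1)$, and $a(g)$ is $\cO_{1/2+\to0}(1)$. It thus suffices to show that $\Pi A$, $a(g)A$ and $a(g)^2A$ are $\cO_{1\to0}(\eps)$. For $\Pi A\psi=\sum\cA_q(\Pi+q)\psi_q$ this follows from \eqref{eq:pair} and \eqref{eq:b}, and for $a(g)A$ from the bound on $A$. Sorting $a(g)^2A\psi$ by the number of contractions with $\cA_q$ and using $|g_r|\lesssim|r|^{-1}$, we get
\[
\|a(g)^2A\psi\|_0\pl\eps\sum_q\big(|q|^{-1}\|\psi_q\|_0+|q|^{-3/2}\|\psi_q\|_{1/2+}\big)+\eps\Big(\sum_q|q|^{-1}\|\psi_q\|_1^2\Big)^{1/2}.
\]
This is $\pl\eps\|\psi\|_1$, by \eqref{eq:b} and $\sum_q|q|^{-3}\lesssim\ell$.

\emph{The term with $W_N$.} It suffices to show that $|W_N(y)|^{1/2}(a_y+\eta_y)A$ is $\cO_{1\to0}(\eps)$. This is clear for $\eta_yA$. For $\sum\cA_qa_yb_q$ it follows from \eqref{eq:pair}, \eqref{eq:sob} and \eqref{eq:b}. In the remaining sum $\sum_qa^*(\zeta_{q,y})b_q$, the three parts $\mc_qa_q$, $\ms_qa^*_{-q}$ and $v_q$ of $b_q$ are bounded, uniformly in $y$, by
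\[
\eps\Big(\sum_q|q|^{-3}\Big)^{1/2}\|\psi\|_1,\qquad\eps\|\ms\|_2\|\psi\|_0,\qquad\eps\sum_q|q|^{-5/2}|T_q|\,\|\psi\|_0\lesssim\eps^{1/2}\|\psi\|_0 .
\]
Since $\|W_N\|_1\lesssim\eps$, the proof is complete.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We have $\Pi^2+K+1\gtrsim|P|$. By Lemma~\ref{lem:form} and Proposition~\ref{prop:coer}, the fibres with $|P|>\ell^2$ of $H_1$, of $H_2$ in the cutoff case, and of $H_N-E_N$ are bounded below by $c\ell^2$. On the other hand $|e_n(\widehat H_1)|\lesssim\ell$, by Lemma~\ref{lem:form}. We may therefore restrict all operators to the direct sum of the fibres with $|P|\le\ell^2$.

\begin{lem}\label{lem:compare}
Let $\widehat H\ge cK-C\ell$ be a self-adjoint operator on a closed subspace of this direct sum. Let $J$ be a linear map into its form domain such that $J-\cU_2=\cO_{1\to0}(\eps)$ and, for $\Theta$ in a form core,
\begin{align*}
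\la\Theta,\widehat HJ\phi\ra-\la\cU_2^*\Theta,\widehat H_1\phi\ra&=\cO_{1,3/2-}(\eps^{1/2}),\\
\la J\phi',\widehat HJ\phi\ra-\la\phi',\widehat H_1\phi\ra&=\cO_{3/2-,3/2-}(\eps).
\end{align*}
Then $|e_n(\widehat H)-e_n(\widehat H_1)|\pl\eps$.
\end{lem}

\begin{proof}
Let $\mathcal S=\operatorname{ran}\1(\widehat H_1\le E)$, where $E$ is a power of $\ell$ chosen below. By Proposition~\ref{prop:ren} b), every norm of $\phi\in\mathcal S$ that occurs is $\pl\|\phi\|$. Using the images under $J$ of the first $n+1$ eigenvectors as trial states gives the upper bound.

For the lower bound, the compression of $\cU_2^*J$ to $\mathcal S$ is close to the identity. So every $\Theta$ can be written as $J\phi+\Theta'$, with $\phi\in\mathcal S$ depending linearly on $\Theta$ and $\theta=\cU_2^*\Theta'\perp\mathcal S$.

Since $\widehat H_1=\cO_{1,1}(1)$ and $\widehat H_1\ge-C\ell$, for $R\geq1$ we have
\[
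\|\1(K\le R)\1(\widehat H_1>E)\|^2\lesssim(\ell R)^C/E .
\]
Given $R$, choose $E$ so that this is at most $\frac14$. Then
\[
\tfrac34R\|\Theta'\|^2\le\la\theta,K\theta\ra\pl\|\Theta'\|_{1,0}^2 .
\]
If $R$ is a sufficiently large power of $\ell$, it follows that $\la\Theta',(\widehat H-\lambda)\Theta'\ra\ge\frac c2\|\Theta'\|_{1,0}^2$ for $|\lambda|\lesssim\ell$. As $\la\theta,(\widehat H_1-\lambda)\phi\ra=0$, the hypotheses give
\begin{align*}
\la\Theta,(\widehat H-\lambda)\Theta\ra&\ge\la\phi,(\widehat H_1-\lambda)\phi\ra-\eps\ell^C\|\phi\|^2-\eps^{1/2}\ell^C\|\phi\|\|\Theta'\|_{1,0}+\tfrac c2\|\Theta'\|_{1,0}^2\\
&\ge\la\phi,(\widehat H_1-\lambda-\eps\ell^{C'})\phi\ra .
\end{align*}
Take $\lambda=e_n(\widehat H_1)-\eps\ell^{C'}$. The right side is non-negative if $\phi$ is orthogonal to the first $n$ eigenvectors, which imposes $n$ linear conditions on $\Theta$. The min-max principle gives $e_n(\widehat H)\ge\lambda$.
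\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:cut}, with $\Lambda=1/\eps$,
\begin{equation}\label{eq:H1}
e_n(\widehat H_1)=e_n(H^\Lambda)+(8\pi\ao_W)^2\sum_{|p|\le\Lambda}\gamma_p^\infty-\cE^\Lambda .
\end{equation}

In the cutoff case we apply Lemma~\ref{lem:compare} with $\widehat H=H_2-\cE_2$ and $J=\cU_2$. Its hypotheses hold by Lemma~\ref{lem:form} and Proposition~\ref{prop:ren}. Together with \eqref{eq:H1}, Lemma~\ref{lem:three} and $\gamma_p^\infty-1/(2p^2)=\cO(p^{-4})$, this gives
\[
|e_n(H_{\rm ren}^{t\Lambda})-e_n(H^\Lambda_{\rm ren})|\lesssim\Lambda^{-1}(\log\Lambda)^C,\qquad1\le t\le2 .
\]
Summing over the cutoffs $2^j\Lambda$ proves \eqref{eq:rate}.

In the microscopic case we take
\[
\widehat H=H_N-E_N-\cE_N,\qquad J=\1(\cN_b\le N)(1+A)\,\cU_2 .
\]
The lower bound on $\widehat H$ is Proposition~\ref{prop:coer}. Passing to the norms built from $b$ and back costs a factor $N$, and $\1(\cN_b>N)\le(\cN_b/N)^2$. Hence $\1(\cN_b>N)=\cO_{1\to1}(\eps)$. Since $\cH=\cO_{1,1}(1)$, the projection in $J$ can be dropped in the estimates.

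We have $\Xi=\cO_{1\to0}(1)$. By \eqref{eq:sob}, $\|Z_1\|_V\lesssim\eps^{1/2}$ and the bounds on $\cU_2$,
\[
Y'\cU_2=\cO_{3/2-\to0}(\eps^{1/2}).
\]
Propositions~\ref{prop:cubic} and~\ref{prop:ren} a) now give the remaining hypotheses of Lemma~\ref{lem:compare}. Therefore $|e_n(H_N)-E_N-\cE_N-e_n(\widehat H_1)|\pl\eps$.

It remains to add up the constants. The summand in $E_N$ is Lipschitz in $(\tau_0,\tau_p)$ with constant $\cO(p^{-4})$. So \eqref{eq:tau} and \eqref{eq:T} give
\begin{align*}
E_N={}&4\pi\ao_V(N-1)+8\pi\ao_W\sqrt N+e_{\rm LHY}-16\pi^2\xi(\ao_V^2+2\ao_W^2)\\
&-(8\pi\ao_W)^2\sum_p\Big(\gamma^\infty_p-\frac1{2p^2}\Big)+\cO(\eps).
\end{align*}
By \eqref{eq:H1}, Lemma~\ref{lem:three} and \eqref{eq:rate}, the last sum combines with $\cE_N+e_n(\widehat H_1)$ to $D_W+e_n(H_\BF)-c_*\ao_W^4\log\sqrt N$, up to an error $\pl\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

\emph{a)} For $\ao_W=0$ we have $H_\BF=-\Delta_x+\dG(\omega^\infty)$, whose gap is $4\pi^2$. Let $\Psi>0$ be the normalized ground state of $H_N$, which lies in the fibre $P=0$. By Proposition~\ref{prop:coer} and Theorem~\ref{thm:main}, it satisfies $\la K\ra\lesssim\ell$.

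Let $\Psi_0=\int\Psi\,\ud y_1$, so that $\|\Psi_0\|^2=1-\la\cN_b\ra/N\to1$. Under the excitation map for $N-1$ particles, $\sqrt N\big(\Psi(y,\cdot)-(1+\eps v(y))\Psi_0\big)$ becomes $(a_y+\eta_y-\eps v(y)\beta)\Psi$. On a ball $B=\{|y|\le R\eps\}$ with $R$ fixed, Sobolev's inequality thus gives
\begin{equation}\label{eq:dens}
N\int_B\big\|\Psi(y,\cdot)-(1+\eps v(y))\Psi_0\big\|^2\,\ud y\lesssim\eps^2\ell .
\end{equation}
By the proof of Lemma~\ref{lem:two}, $\eps v(\eps\,\cdot)\to\varphi_W$ locally uniformly. Hence the boson density on $B$ is $N(1+\varphi_W(y/\eps))^2$, up to $o(\eps)$ in $L^1$. In particular, the probability of finding a boson in $B$ is $\cO(\eps)$. The same holds in the state $\Psi_0$, as $\Psi_0^2\le\int\Psi^2\ud y_1$. Using \eqref{eq:dens} again, the expected number of bosons that share $B$ with another one is $\cO(\eps^2\ell)$.

Since $W\ne0$, the function $(1+\varphi_W)^2$ is not constant. So there are $0\le\vartheta\in C_c^\infty(\R^3)$ and $P\in2\pi\Z^3$ with $|P|=2\pi$ and $c_0=-P\cdot\int(1+\varphi_W)^2\nabla\vartheta>0$. Take $R$ so that $\vartheta(\cdot/\eps)$ is supported in $B$, and let $\theta=t\eps\max_j\vartheta(y_j/\eps)$. In the fibre $P$, the state $e^{i\theta}\Psi$ has energy
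\[
e_0(H_N)+\int\Psi^2\Big(\Big|P+\sum_j\nabla_j\theta\Big|^2+\sum_j|\nabla_j\theta|^2\Big)\le e_0(H_N)+4\pi^2-2t\eps(c_0-o(1))+Ct^2\eps .
\]
This state is orthogonal to the ground state. A small fixed $t>0$ proves the claim.

\emph{b)} Choose normalized real $\phi,\chi\in C_c^\infty(\R^3)$ with $\|\nabla\phi\|_2^2+\iint\chi(x)^2W(x-y)\phi(y)^2<0$. This is possible by taking $\chi$ concentrated near the origin. Rescale both functions to length $\eps$. Put the impurity in $\chi$, put $n$ bosons in $\phi$, and put the others in the constant state. No symmetrization is needed, since the unrestricted ground state is bosonic. The energy is at most $-c_1nN+C(N+n^2\sqrt N)$ with $c_1>0$. Take $n=\lfloor c_2\sqrt N\rfloor$ with $c_2$ small. \qed

\appendix
\section{The three-body problem on the torus}\label{app}

We prove Lemma~\ref{lem:three}. Rescale lengths by $1/\eps$, which turns $W_N$ into $W$ and leaves $\cE_N$ unchanged. Let $[p]$ be the point of $2\pi\eps\Z^3$ nearest to $p$. For a function $G(p,q)$, let $G^\eps(p,q)=G([p],[q])$ if $[p],[q]\ne0$, and $G^\eps=0$ otherwise. Lattice sums are then integrals of such step functions, with the measure $\ud p/(2\pi)^3$.

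Write $M=\max(|p|,|q|)$ and $\mu=\min(|p|,|q|)$. Since $F$ is the Fourier transform of a compactly supported $L^2$-function, $F^*(p)=\sup_{|p'-p|\le1}(|F|+|\nabla F|)(p')$ belongs to $L^2\cap L^\infty$.

The number $\cE_N$ is the minimum of $\frac12\la k,hk\ra+2\Re\la S_N,k\ra$. Expanding around the free minimizer shows that $\cE_N-\cE^{1/\eps}$ is the lattice version of \eqref{eq:D}. We compare the two terms separately.

\subsection{The free part}

Let $G=(|S|^2-S_1^2)/h_0$. For $M<1$ we have $|G|+\mu|\nabla G|\lesssim(p^2q^2M)^{-1}$. For $M>1$,
\[
|G|+\min(1,\mu)|\nabla G|\lesssim\frac{F^*(p)^2F^*(q)^2}{p^2q^2M^2}.
\]
So $G$ is integrable and $\int|G^\eps-G|\lesssim\eps\ell^2$. This includes the cells with $\mu\lesssim\eps$ and those that meet $\{M=1\}$.

The same argument applies to $(S_t^2-S_1^2)/h_0$. Since $S_\infty^2/h_0$ is homogeneous of degree $-6$,
\[
2\int\frac{S_t^2-S_1^2}{h_0}=\frac{2(4\pi\ao_W)^4}{(2\pi)^6}\,8\pi^2\log t\int_{-1}^1\!\int_0^\infty\frac{s^2\,\ud r\,\ud s}{2(1+r^2+rs)} .
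\]
The double integral equals $\frac\pi4\int_{-1}^1s^2(1-s^2/4)^{-1/2}\ud s=\frac\pi2(\frac{2\pi}3-\sqrt3)$. The right side is therefore $c_*\ao_W^4\log t$, which proves the second claim of the lemma.

\subsection{The part with the potential}

Let $w=|W|^{1/2}$, and let $\mathfrak s=\pm1$ be the sign of $W$. Consider functions $\zeta(y,q)\in L^2(\R^6)$, with a hat denoting the Fourier transform in $y$. By the Birman--Schwinger formula and the symmetry between the two bosons, the second term of \eqref{eq:D} equals
\[
\la\zeta_0,(\mathfrak s+\cG)^{-1}\zeta_0\ra,\qquad\zeta_0(y,q)=-2w(y)\int e^{ipy}\frac{S}{h_0}\,\ud p,\qquad\cG=\cG'+\cG''.
\]
The inverse is bounded by Condition~\ref{cond}. The operator $\cG'$ acts at fixed $q$ with kernel $w(y)G_q(y-y')w(y')$, and
\[
G_q(y)=\int\frac{e^{ipy}}{h_0}\ud p=\frac{e^{-iq\cdot y/2-\sqrt3|q||y|/2}}{8\pi|y|},\qquad
\la\zeta',\cG''\zeta\ra=\iint\frac{\overline{\widehat{w\zeta'}(p,q)}\,\widehat{w\zeta}(q,p)}{h_0}\,\ud p\,\ud q .
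\]
Define $\zeta_0^\eps$ and $\cG^\eps$ by rounding the momenta in $S$, in $h_0^{-1}$ and in the Fourier transforms. On the cell $[q]=0$ we keep $\cG'$ unchanged. Step functions in $q$ that vanish on this cell form an invariant subspace of $\cG^\eps$, on which it is the lattice operator. So the lattice version of our term is $\la\zeta_0^\eps,\zeta^\eps\ra$, where $\zeta^\eps=(\mathfrak s+\cG^\eps)^{-1}\zeta_0^\eps=\mathfrak swk$ with $k$ from \eqref{eq:g0}.

We first show $\|\cG^\eps-\cG\|\pl\eps$. For $[q]\neq0$ and bounded $y$, Poisson summation shows that the lattice version of $G_q$ differs from $G_q$ by $\cO(\eps)$. Indeed, the images contribute $\eps\sum_{n\ne0}e^{-c|n|}$, the omitted mode contributes $\eps^3/[q]^2$, and $|\nabla_qG_q|\lesssim1$. This settles $\cG'$.

For $\cG''$, decompose into shells $|p|\sim L$ with $L\in2^\Z$, and set $B(L)=\min(L^{3/2},L^{3/4})$. As $w\in L^2\cap L^4$, the Hausdorff--Young inequality bounds the norm of $\widehat{w\zeta}$ on such a shell by $CB(L)\|\zeta\|$. The same holds after rounding, for $L\gtrsim\eps$. The difference of the two is $\lesssim\eps B(L)\|\zeta\|$; to see this, fix $p-[p]$ and multiply $w$ by $1-e^{-i(p-[p])y}=\cO(\eps)$. Rounding changes $h_0^{-1}$ by $\cO(\eps M^{-3})$. With $M\sim\max(L,L')$, the total error is at most
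\[
C\eps\sum_{L,L'\gtrsim\eps}B(L)B(L')(M^{-2}+M^{-3})+C\sum_{L\lesssim\eps}\sum_{L'}B(L)B(L')M^{-2}\lesssim\eps\ell .
\]

Next, $|S|/h_0\lesssim F^*(p)F^*(q)/(|p||q|M^2)$, and the gradient of $e^{ipy}S/h_0$ in $(p,q)$ obeys the same bound times $1+\mu^{-1}$. Integrating over $p$ gives
\[
\|\zeta_0(\cdot,q)\|\lesssim\frac{F^*(q)}{|q|}\log\Big(2+\frac1{|q|}\Big),\qquad
\|(\zeta_0^\eps-\zeta_0)(\cdot,q)\|\pl\eps F^*(q)\Big(\frac1{|q|}+\frac1{q^2}\Big)\quad([q]\ne0).
\]
Thus $\zeta_0\in L^2$ and $\|\zeta_0^\eps-\zeta_0\|\pl\eps^{1/2}$. The norm of this difference is $\pl\eps L^{-1/2}$ on a shell $|q|\sim L\le1$ outside the cell $[q]=0$, and $\pl\eps$ on $|q|\ge1$.

By the last bound of Lemma~\ref{lem:k}, the norm of $\zeta^\eps$ on the shell $|q|\sim L$ is $\pl L^{1/2}$. Also $\|\zeta^\eps\|\lesssim1$, and $\zeta^\eps$ vanishes for $[q]=0$. Hence $|\la\zeta^\eps,\zeta_0-\zeta_0^\eps\ra|\pl\eps$. Altogether,
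\[
\big|\la\zeta_0,(\mathfrak s+\cG)^{-1}\zeta_0\ra-\la\zeta_0^\eps,\zeta^\eps\ra\big|\lesssim\|\cG^\eps-\cG\|+|\la\zeta^\eps,\zeta_0-\zeta_0^\eps\ra|+\|\zeta_0-\zeta_0^\eps\|^2\pl\eps .
\]
This proves the first claim of Lemma~\ref{lem:three}. \qed

\end{document}
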